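\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\be{\mathbb{E}}\def\bp{\mathbb{P}}\def\br{\mathbb{R}}\def\bz{\mathbb{Z}}
\def\cw{\mathcal{W}}\def\d{\mathrm{d}}\def\re{\mathrm{e}}
\def\ve{\varepsilon}\def\bone{\mathbf{1}}

\begin{document}
\title{Sharp rates for the numerical approximation of periodic measures of stochastic differential equations driven by multiplicative $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the truncated Euler--Maruyama scheme approximates the periodic measure of a time-periodic equation driven by multiplicative $\alpha$-stable noise, $1<\alpha<2$. The drift is weakly dissipative, and its Lipschitz constant grows like $|x|^q$. For the scheme of Lu and Zhao with $q\geq1$, we show that the worst-case error in the $1$-Wasserstein distance has exact order $\Delta^{(\alpha-1)/(3q)}$. This follows from a weighted total variation estimate that holds for all $q>0$ and needs no one-sided Lipschitz condition. With a better truncation radius and in dimension at least three, the resulting exponent is optimal over our class of coefficients among all methods that evaluate them only at the grid times.

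\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60H10, 65C30; secondary 37A50, 60G52.
\end{abstract}

\tableofcontents

\section{Introduction}
The law of a periodically forced random system typically approaches a periodic family of distributions, called a periodic measure \cite{FZ20}. This family usually has to be computed numerically. The computation is delicate when the noise is heavy-tailed and the drift is superlinear, because a single jump can carry the solution to a region where an explicit scheme cannot follow the drift.

We consider the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\d X_t=b(t,X_t)\d t+\sigma(t,X_{t-})\d L_t,
\end{equation}
where $L$ is a rotationally invariant $\alpha$-stable process in $\br^d$, $\alpha\in(1,2)$, and the coefficients have period $\tau$ in time. Let $\Delta=\tau/N$ and $t_k=s+k\Delta$, and let $\pi_R$ be the projection onto $\{|x|\leq R\}$. The truncated Euler--Maruyama scheme starts from $\hat X_0=\pi_R(x)$ and reads
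\begin{equation}\label{TEM}
\hat X_{k+1}=\pi_R\bigl(\hat X_k+\Delta b(t_k,\hat X_k)+\sigma(t_k,\hat X_k)(L_{t_{k+1}}-L_{t_k})\bigr).
\end{equation}
Lu and Zhao \cite{LZ26} constructed the periodic measures $\mu_\cdot$ of \eqref{SDE} and $\hat\mu_\cdot$ of \eqref{TEM}. For a weakly dissipative, one-sided Lipschitz drift whose Lipschitz constant grows like $|x|^q$, and for a radius $R\asymp\Delta^{-1/(3q)}$, their main theorem \cite[Theorem 6.3]{LZ26} gives
\begin{equation}\label{LZrate}
\cw_1(\hat\mu_s,\mu_s)\leq C\Delta^{\zeta\left[\left((\frac1\alpha\wedge\frac23)-\frac13\right)\wedge\frac{p-1}{3q}\right]},\qquad 1<p<\alpha.
\end{equation}
Here $\zeta\in(0,1)$ is determined by a mixing rate and a Gronwall constant. This leaves two questions. What is the true order of their scheme? How far can it be improved by another radius, or by another scheme?

The first part of the paper proves an upper bound. We let the one-sided Lipschitz constant grow like $|x|^\kappa$ with $0\leq\kappa\leq q$. Thus $\kappa=0$ is the case of \cite{LZ26}, and $\kappa=q$ is no restriction at all. Put
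\begin{equation}\label{K}
K:=2q+1+\kappa\Bigl(\frac1\alpha-\frac12\Bigr).
\end{equation}
For $0<p<\alpha$ and every $\theta<1/\alpha$, Theorem \ref{thm:main} states that
\[
\int_{\br^d}(1+|x|^2)^{p/2}\,|\hat\mu_s-\mu_s|(\d x)\leq C\bigl(R^{p-\alpha}+\Delta^{(\alpha-p)/K}+\Delta^\theta\bigr).
\]
Under the hypotheses of \cite{LZ26} with $q\geq1$, which covers polynomial drifts, the right side of \eqref{LZrate} therefore improves to $C\Delta^{(\alpha-1)/(3q)}$, and a fixed drift attains this order. For $q\geq2$ the one-sided Lipschitz condition can be dropped without loss. The radius $R=\Delta^{-1/K}$ gives a further gain. For example, a cubic one-sided Lipschitz drift then has order $(\alpha-1)/5$.

The second part proves lower bounds. For $d\geq3$ and all values of $\alpha,p,q,\kappa$, Theorem \ref{thm:lower} shows that no method using the coefficients only at the grid times has a better exponent than $\min\{(\alpha-p)/K,1/\alpha\}$, uniformly over our class. Proposition \ref{prop:auto} shows that even for autonomous, globally Lipschitz drifts, the $\cw_1$-order of the Euler scheme can be arbitrarily close to $\alpha-1$. Consequently the natural extension of the exact order to all $q>0$ is false. Remark \ref{rem:open} lists what remains undecided.

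To our knowledge, \eqref{LZrate} is the only earlier rate for this problem with a superlinear drift. For Lipschitz drifts and time-homogeneous equations, additive noise was treated in \cite{CDSX23}. For multiplicative noise, \cite{CXZZ} obtained the order $1/\alpha$ in $\cw_1$ under the two-point condition $\langle x-y,b(x)-b(y)\rangle\leq C-c|x-y|^2$, and for a bounded cost under weak dissipativity. Proposition \ref{prop:auto} shows that the two-point condition cannot be replaced by weak dissipativity in the former result, with uniform constants, when $\alpha<(1+\sqrt5)/2$. For superlinear drifts and Brownian noise, see \cite{LMY19,BMW}.

Our upper bound uses no derivative estimate for the semigroup. We condition on the subordinator of $L$, as in \cite{Z13,WXZ15}, and compare the step sizes $\Delta$ and $\Delta/2$ through a shifted auxiliary chain and relative entropy. Shifts of this kind go back to \cite{ATW06} and were developed for discretization errors in \cite{AC}. The new ingredient is to correct the error only at the largest subordinator increment of each time block. The lower bounds use the classical device of indistinguishable inputs \cite{TWW88}, and drifts that act in stages as in \cite{HHJ15}.

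Section \ref{sec:pm} collects estimates for the periodic measures. Section \ref{sec:period} bounds the error over one period, Section \ref{sec:error} derives the convergence rates, and Section \ref{sec:lower} proves the lower bounds.

\section{Exact and discrete periodic measures}\label{sec:pm}
Let $V(x)=(1+|x|^2)^{1/2}$. For $p\in(0,\alpha)$ and a signed measure $\nu$, set $\|\nu\|_{(p)}=\int V^p\,\d|\nu|$. This norm is lower semicontinuous under weak convergence, and $\cw_1(\mu,\mu')\leq\|\mu-\mu'\|_{(1)}$. We write $\|\cdot\|_m$ for the $L^m$ norm of a random variable.

\begin{condition}\label{A}
The coefficients are $\tau$-periodic in time. There are $q>0$, $\kappa\in[0,q]$, $\Lambda\geq1$ and $\lambda\in(0,1]$ such that, for all $s,t,x,y$ and with $U=V(x)+V(y)$:
\begin{description}
\item[(i)] $|b(t,0)|\leq\Lambda$ and $|b(t,x)-b(s,y)|\leq\Lambda U^q(|x-y|+|t-s|^{1/\alpha})+\Lambda U^{2q+1}|t-s|$;
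\item[(ii)] $\langle x-y,b(t,x)-b(t,y)\rangle\leq\Lambda U^\kappa|x-y|^2$;
\item[(iii)] $\langle x,b(t,x)\rangle\leq\Lambda-\lambda|x|^2$;
\item[(iv)] $\|\sigma(t,x)-\sigma(s,y)\|\leq\Lambda(|x-y|+|t-s|^{1/\alpha})$ and $\Lambda^{-1}I\leq\sigma\sigma^\top\leq\Lambda I$.
\end{description}
\end{condition}

\begin{remark}
For $\kappa=q$, (ii) follows from (i). The hypotheses of \cite[Theorem 6.3]{LZ26} imply Assumption \ref{A} with $\kappa=0$. They also require $|b(t,x)-b(s,x)|\leq C|t-s|^{1/\alpha}$ uniformly in $x$. This excludes drifts such as $(\sin t)x-|x|^2x$, which we allow.
\end{remark}

Assumption \ref{A} holds from now on. Positive constants $c,C$ depend only on $(d,\alpha,\tau,q,\kappa,\Lambda,\lambda)$ and on the exponents in the statement at hand. We call $(\Delta,R)$ \emph{admissible} if
\[
\Delta=\tau/N\leq\Delta^*,\qquad R\geq1,\qquad \Delta R^{2q}\leq c_0,
\]
where $c_0$ and $\Delta^*$ are small constants. Since $K>2q$, we may take $\Delta^*$ so small that $R=\Delta^{-1/K}$ is allowed. For $|y|\leq R$ we have $|b(t,y)|\leq CR^qV(y)$, so (iii) and the choice of $c_0$ give
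\begin{equation}\label{drift}
V(y+\Delta b(t,y))^2\leq(1-\lambda\Delta)V(y)^2+C\Delta.
\end{equation}

We realize $L$ as a Brownian motion subordinated by an independent $\alpha/2$-stable subordinator $S$. For $t,y>0$,
\begin{equation}\label{S}
\bp(S_t>y)\leq Cty^{-\alpha/2},\qquad \bp(S_t\leq y)\leq\exp(-cty^{-\alpha/2}).
\end{equation}
The second bound holds because $S_t\leq y$ rules out jumps larger than $y$. Given $S$, the increment of $L$ over the $k$th step is $\sqrt{v_k}\,\xi_k$, where $v_k$ is the increment of $S$ and the $\xi_k$ are independent standard Gaussian vectors. For a scheme started from $x$ at time $s$, put
\[
r:=(V(x)^2+S_{s+\tau}-S_s)^{1/2}.
\]

\begin{lemma}\label{lem:mom}
For admissible $(\Delta,R)$, $m\geq2$, $y\geq1$ and $n\geq0$,
\begin{gather}
\be\bigl[\max_{k\leq N}V(\hat X_k)^m\,\big|\,S\bigr]\leq Cr^m,\label{max}\\
\bp(|\hat X_n|>y)\leq\re^{-\lambda n\Delta}V(x)^2y^{-2}+Cy^{-\alpha}.\label{tail}
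\end{gather}
\end{lemma}

\begin{proof}
Write $b_k,\sigma_k$ for the coefficients at $(t_k,\hat X_k)$. Since $V\circ\pi_R\leq V$, \eqref{drift} gives
\[
V(\hat X_{k+1})^2\leq(1-\lambda\Delta)V(\hat X_k)^2+C\Delta+2\sqrt{v_k}\langle\hat X_k+\Delta b_k,\sigma_k\xi_k\rangle+\Lambda v_k|\xi_k|^2.
\]
Let $U$ be the $L^{2m}$ norm of $\max_{k\leq N}V(\hat X_k)$ given $S$, which is finite. Summing and applying the Burkholder--Davis--Gundy inequality yields $U^2\leq Cr^2+CrU$. This proves \eqref{max}.

Taking conditional expectations instead gives
\[
\be[V(\hat X_n)^2|S]\leq\re^{-\lambda n\Delta}V(x)^2+C+C\sum_{k<n}\re^{-\lambda(n-1-k)\Delta}v_k.
\]
By stability, the sum has the law of $S_t$ with $t=\Delta\sum_{j<n}\re^{-\lambda j\Delta\alpha/2}\leq C$. As $\be[1\wedge y^{-2}S_t]\leq Cy^{-\alpha}$, the conditional Chebyshev inequality proves \eqref{tail}.
\end{proof}

Let $\hat P^s_n(x,\cdot)$ be the law of $\hat X_n$, and let $\hat Q_s=\hat P^s_N$. Let $Q_s$ be the transition kernel of \eqref{SDE} from $s$ to $s+\tau$. The equation has a unique non-explosive solution; see \cite[Theorem 3.2]{LZ26}. The next lemma is a version of \cite[Theorems 3.7 and 4.6]{LZ26}, and its first half follows their argument. We give the proof because we need arbitrary radii, uniform constants and the tail exponent $\alpha$.

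\begin{lemma}\label{lem:erg}
Let $p\in(0,\alpha)$. There is $\gamma>0$ such that, for admissible $(\Delta,R)$ and every signed measure $\nu$ of total mass zero,
\begin{equation}\label{contr}
\|\nu\hat P_n^s\|_{(p)}\leq C\re^{-\gamma n\Delta}\|\nu\|_{(p)},\qquad
\|\nu Q_s^n\|_{(p)}\leq C\re^{-\gamma n\tau}\|\nu\|_{(p)}.
\end{equation}
The kernels $\hat Q_s$ and $Q_s$ have unique invariant probability measures $\hat\mu_s$ and $\mu_s$, which form the periodic measures. Both give mass at most $Cy^{-\alpha}$ to $\{|x|>y\}$. The exact solution also satisfies \eqref{tail}, with the elapsed time in place of $n\Delta$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.3]{HM11}. Suppose that a kernel $P$ satisfies $PU\leq\gamma_1U+K_1$ with $\gamma_1<1$, and that $P(x,\cdot)\geq\eta\varphi$ on $\{U\leq\mathcal R\}$ for a probability measure $\varphi$, where $\mathcal R>2K_1/(1-\gamma_1)$. Put $\beta=\eta/(2K_1)$. Then $P$ contracts $\int(1+\beta U)\d|\nu|$ on measures of mass zero by the factor
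\[
\max\Bigl\{1-\frac\eta2,\ \frac{2+\beta(\gamma_1\mathcal R+2K_1)}{2+\beta\mathcal R}\Bigr\}.
\]
With $y=\pi_R(x)$, concavity, \eqref{drift} and \eqref{S} give
\[
\be V(\hat X_1)^p\leq V(y+\Delta b(s,y))^p+\be[(1+Cv_0)^{p/2}-1]\leq(1-c\Delta)V(x)^p+C\Delta.
\]
The density of $L_t$ is comparable to $t(t^{1/\alpha}+|z|)^{-d-\alpha}$. Hence, for $x$ in a fixed ball, $\hat X_1$ has density at least $c\Delta$ on the open unit ball. So the theorem applies to each step with $U=V^p$. The number $\beta$ does not depend on $\Delta$, and the factor is at most $1-\gamma\Delta$. This proves the first bound in \eqref{contr}.

For bounded continuous coefficients that are Lipschitz in $x$ uniformly in $t$, the Euler scheme converges in probability, uniformly over the grid points of a bounded interval \cite{KP91}. By localization and non-explosion, \eqref{TEM} converges in law to \eqref{SDE} as $\Delta\to0$ and $R\to\infty$. Thus \eqref{tail} passes to the limit. So does \eqref{contr} for $\nu=\delta_x-\delta_y$, and integration against $\nu^+\otimes\nu^-$ extends it to all $\nu$. The remaining assertions follow from the Banach fixed point theorem and from \eqref{tail} as $n\to\infty$.
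\end{proof}

\section{Convergence in weighted total variation over one period}\label{sec:period}
Fix $s$ and $\Delta\leq\Delta^*$. In this section $\rho=\Delta^{-1/K}$, $\delta=\Delta/2$, $n=2N$ and $t_k=s+k\delta$, and $v_k,\xi_k$ refer to the steps of length $\delta$.

Let $Z_k$ be the scheme with step $\delta$ and radius $\delta^{-1/K}$. Let $Y_{2k}$ be the scheme with step $\Delta$ and radius $\rho$, and let $Y_{2k+1}$ be its unprojected half step. Both start from $x$. With $k'=2\lfloor k/2\rfloor$, and as long as no projection acts,
\begin{align*}
Y_{k+1}&=Y_k+\delta b(t_{k'},Y_{k'})+\sqrt{v_k}\,\sigma(t_{k'},Y_{k'})\xi_k,\\
Z_{k+1}&=Z_k+\delta b(t_k,Z_k)+\sqrt{v_k}\,\sigma(t_k,Z_k)\xi_k.
\end{align*}
The bound \eqref{max} holds for both chains on $0\leq k\leq n$. For the odd indices of $Y$, use $|Y_{2k+1}|\leq CV(Y_{2k})+C(\sum_iv_i|\xi_i|^2)^{1/2}$.

Fix $a\in[1,\rho]$, so that $\delta a^{2q}\leq1$. Divide $\{0,\dots,n-1\}$ into consecutive blocks $B_1,\dots,B_J$. Counted from the end, their sizes are $\min\{2^i,\lceil a^{-\kappa}/\delta\rceil\}$, $i=0,1,\dots$, and $B_1$ is shortened if necessary. The lengths $h_j=\delta|B_j|$ satisfy, for each fixed $m>0$,
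\begin{equation}\label{blocks}
\delta\leq h_j\leq2a^{-\kappa},\quad h_j\leq2h_{j+1},\quad \sum_jh_j^m\leq Ca^{\kappa(1-m)},\quad J\leq C(a^\kappa+|\log\delta|).
\end{equation}
Put $\bar v_k=v_k\wedge1$, $\bar v_{-1}=0$, $\Gamma=\sum_k\bar v_k$ and $M_j=\max_{k\in B_j}\bar v_k$. Define
\[
W_j=M_j^{-1/2}+M_{(j+1)\wedge J}^{-1/2},\quad
g_k=\delta^{1/\alpha}+\delta a^{q+1}+\bar v_{k-1}^{1/2},\quad
d_k=a^q\bigl(g_k+a\bone_{\{\bar v_{k-1}=1\}}\bigr),
\]
and
\[
\Phi_a^2=\sum_{j=1}^JW_j^2\Bigl[\Bigl(\delta\sum_{k\in B_j}d_k\Bigr)^2+\sum_{k\in B_j}\bar v_kg_k^2\Bigr].
\]
Note that $\Phi_a$ depends only on $(\bar v_k)$.

\begin{lemma}\label{lem:entropy}
Let $|x|<a\leq\rho$ and $m\geq2$. For every Borel set $A$,
\[
|\bp(Y_n\in A|S)-\bp(Z_n\in A|S)|\leq C(r/a)^m+C\re^{C\Gamma}\Phi_a.
\]
\end{lemma}

\begin{proof}
All probabilities and norms in this proof are conditional on $S$. Call $k\in B_j$ \emph{marked} if $\bar v_k=M_j$. The last index is marked, and $v_k<1$ for every unmarked $k$.

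We define recursively a noise $\xi^*$, the fine chain $Z^*$ driven by it, and the stopping time $\varsigma=\inf\{k:|Y_k|\vee|Z_k^*|\geq a\}$. No projection acts before $\varsigma$. Write $e_k=Z_k^*-Y_k$ and
\[
m_k=e_k+\delta\bigl(b(t_k,Z_k^*)-b(t_{k'},Y_{k'})\bigr),\qquad
\Sigma_k=\sigma(t_k,Z_k^*)-\sigma(t_{k'},Y_{k'}).
\]
If $k<\varsigma$ is marked, let
\[
\xi_k^*=\xi_k-\sigma(t_k,Z_k^*)^{-1}\bigl(\Sigma_k\xi_k+v_k^{-1/2}m_k\bigr).
\]
Otherwise let $\xi_k^*=\xi_k$. On $\{k+1<\varsigma\}$, we then have $e_{k+1}=0$ for marked $k$, and $e_{k+1}=m_k+\sqrt{v_k}\,\Sigma_k\xi_k$ for unmarked $k$. In particular, $Y_n=Z_n^*$ on $\{\varsigma>n\}$.

Let $D$ be the total variation distance between the laws of $\xi^*$ and $\xi$. Then
\[
\bp(\varsigma\leq n)\leq\bp(\max_k|Y_k|\geq a)+\bp(\max_k|Z_k|\geq a)+D.
\]
By \eqref{max}, the quantity to be estimated is at most $C(r/a)^m+2D$. By Pinsker's inequality, it suffices to show that the relative entropy $\mathcal H$ of the law of $\xi^*$ with respect to that of $\xi$ is at most $C\re^{C\Gamma}\Phi_a^2$.

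For marked $k<\varsigma$, the conditional law of $\xi_k^*$ given the past is Gaussian. Its mean is $O(v_k^{-1/2}|m_k|)$. Its covariance is $I+O(\|\Sigma_k\|)$, with eigenvalues in $[\Lambda^{-2},\Lambda^2]$. The chain rule for relative entropy gives
\begin{equation}\label{chain}
\mathcal H\leq C\sum_{k\text{ marked}}\be\bigl[(v_k^{-1}|m_k|^2+\|\Sigma_k\|^2)\bone_{\{k<\varsigma\}}\bigr].
\end{equation}

Set $u_k=\|e_k\bone_{\{k<\varsigma\}}\|_2$. For $|y|,|z|\leq a$, conditions (i), (ii) and $\delta a^{2q}\leq1$ imply
\[
|z-y+\delta(b(t,z)-b(t,y))|\leq(1+C\delta a^\kappa)|z-y|.
\]
For odd $k$, the $L^2$ norm of $(Y_k-Y_{k'})\bone_{\{k<\varsigma\}}$ is at most $C(\delta a^{q+1}+\sqrt{v_{k-1}})$, and also at most $2a$. For even $k$ it vanishes. Using (i), (iv) and the boundedness of $\sigma$, we obtain
\begin{equation}\label{mSigma}
\|m_k\bone_{\{k<\varsigma\}}\|_2\leq(1+C\delta a^\kappa)u_k+C\delta d_k,\qquad
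\|\Sigma_k\bone_{\{k<\varsigma\}}\|_2\leq C(u_k+g_k).
\end{equation}
Since $\xi_k$ is centred and independent of the past, for unmarked $k$ this gives
\begin{equation}\label{rec}
u_{k+1}^2\leq\re^{C(\delta a^\kappa+\bar v_k)}(u_k+C\delta d_k)^2+C\bar v_kg_k^2.
\end{equation}

For marked $k\in B_j$, let $I_k$ consist of $k$ and the unmarked indices following the previous mark, or following the start if there is none. Then $I_k\subset B_{j-1}\cup B_j$, so $\delta a^\kappa|I_k|\leq4$. Also $u$ vanishes at the first index of $I_k$. Induction in \eqref{rec} gives
\[
u_k\leq C\re^{C\Gamma}\Bigl[\delta\sum_{i\in I_k\setminus\{k\}}d_i+\Bigl(\sum_{i\in I_k\setminus\{k\}}\bar v_ig_i^2\Bigr)^{1/2}\Bigr].
\]
By \eqref{mSigma}, the $k$th term of \eqref{chain} is therefore at most
\[
C\re^{C\Gamma}M_j^{-1}\Bigl[\Bigl(\delta\sum_{i\in I_k}d_i\Bigr)^2+\sum_{i\in I_k}\bar v_ig_i^2\Bigr].
\]
Split $I_k$ between its two blocks and use $M_j^{-1/2}\leq W_{j-1}\wedge W_j$. The sets $I_k$ are disjoint, so summing over the marks gives $\mathcal H\leq C\re^{C\Gamma}\Phi_a^2$.
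\end{proof}

\begin{lemma}\label{lem:Phi}
For every $\theta<1/\alpha$ and $a\in[1,\rho]$, we have $\|\Phi_a\|_\alpha\leq C(\Delta a^K)^\theta$.
\end{lemma}

\begin{proof}
By \eqref{S}, $\bp(M_j\leq y)\leq\exp(-ch_jy^{-\alpha/2})$ for $y<1$. Hence
\begin{equation}\label{W}
\|W_j\|_m\leq C_mh_j^{-1/\alpha}\quad\text{for every }m<\infty.
\end{equation}
Fix $\beta\in(\alpha,2)$ and put $\ve=1/\alpha-1/\beta$. By \eqref{S}, $\be\bar v_k^{\beta/2}\leq C\delta$ and $\bp(\bar v_k=1)\leq C\delta$. We have
\[
\Phi_a\leq\delta a^{2q+1}\Bigl(\sum_jW_j^2h_j^2\Bigr)^{1/2}+\Bigl(\sum_jW_j^\alpha(A_j+A_j'+A_j'')^\alpha\Bigr)^{1/\alpha},
\]
where, with sums over $k\in B_j$,
\[
A_j=\delta a^q\sum(\delta^{1/\alpha}+\bar v_{k-1}^{1/2}),\quad
A_j'=\delta a^{q+1}\sum\bone_{\{\bar v_{k-1}=1\}},\quad
A_j''=\Bigl(\sum\bar v_kg_k^2\Bigr)^{1/2}.
\]
By \eqref{W} and \eqref{blocks}, the first term has $L^2$ norm at most
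\[
C\delta a^{2q+1}\Bigl(\sum_jh_j^{2-2/\alpha}\Bigr)^{1/2}\leq C\delta a^K.
\]

Minkowski's inequality gives $\|A_j\|_\beta\leq Ca^qh_j\delta^{1/\beta}$. The sum in $A_j'$ is binomial with second moment at most $Ch_j$. For $A_j''$ we use the subadditivity of $y^{\beta/2}$ and the independence of $\bar v_k$ and $g_k$. These facts give
\[
\|A_j'+A_j''\|_\beta\leq Ch_j^{1/\beta}(\delta^{1/\beta}+\delta a^{q+1}).
\]
By H\"older's inequality and \eqref{W},
\[
\|W_j(A_j+A_j'+A_j'')\|_\alpha\leq Ca^qh_j^{1-1/\alpha}\delta^{1/\beta}+C\delta^{-\ve}(\delta^{1/\beta}+\delta a^{q+1}).
\]
Sum the $\alpha$th powers using \eqref{blocks}, in particular $J^{1/\alpha}\leq Ca^{\kappa/\alpha}\delta^{-\ve}$. Since $q+\kappa(2/\alpha-1)\leq2q/\alpha$, we get
\[
\|\Phi_a\|_\alpha\leq C\bigl(\delta a^K+\delta^{1/\alpha-3\ve}a^{2q/\alpha}+\delta^{1-3\ve}a^{q+1+\kappa/\alpha}\bigr).
\]
Both $2q$ and $q+1+\kappa/\alpha$ are strictly less than $K$, and $\delta a^K\leq1$. For $\ve$ small enough, each term is at most $C(\delta a^K)^\theta$.
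\end{proof}

\begin{proposition}\label{prop:period}
Let $p\in(0,\alpha)$ and $\theta<1/\alpha$. Let $\nu$ be a probability measure with $\nu(|x|>y)\leq Ay^{-\alpha}$ for all $y\geq1$. For admissible $(\Delta,R)$,
\[
\|\nu\hat Q_s-\nu Q_s\|_{(p)}\leq C(1+A)\bigl(R^{p-\alpha}+\Delta^{(\alpha-p)/K}+\Delta^\theta\bigr).
\]
\end{proposition}

\begin{proof}
Increasing $\theta$, we may assume $\theta>0$ and $K\theta\neq\alpha-p$. Let $x$ have law $\nu$ and be independent of the noise. We absorb the factor $1+A$ into $C$.

\emph{Step 1: the tail of $r$.} Let $\mathcal G=\sigma(\bar v_k:k<n)$. At most $\Gamma$ of the $v_k$ are at least $1$, and the others sum to at most $\Gamma$. For each of the former, \eqref{S} gives $\bp(v_k>y|\mathcal G)\leq Cy^{-\alpha/2}$. A union bound yields
\begin{equation}\label{rtail}
\bp(r\geq y|\mathcal G)\leq C(1+\Gamma)^2y^{-\alpha},\qquad y\geq1.
\end{equation}
Since $\be\bar v_k\leq C\delta$, independence gives $\be\re^{m\Gamma}\leq C_m$ for every $m$.

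\emph{Step 2: halving the step.} Let $j\geq1$ satisfy $z:=2^j/\rho\leq1$. Fix a small $\eta>0$ and take $a=2^jz^{-\eta}\leq\rho$, so that $\Delta a^K=z^{(1-\eta)K}$. Let $|f|\leq V^p$. Apply Lemma \ref{lem:entropy} to $f\bone_{\{|\cdot|<a\}}$ and \eqref{max} to the remainder. On the event $E_j=\{2^{j-1}\leq r<2^j\}$ we obtain
\[
|\be[f(Y_n)-f(Z_n)|x,S]|\leq Ca^p\bigl(z^{\eta m}+\re^{C\Gamma}\Phi_a\bigr).
\]
The right side is $\mathcal G$-measurable. Take $\theta'\in(\theta,1/\alpha)$. By \eqref{rtail}, H\"older's inequality and Lemma \ref{lem:Phi}, the contribution of $E_j$ is at most
\[
C2^{j(p-\alpha)}z^{-\eta p}\bigl(z^{\eta m}+z^{(1-\eta)K\theta'}\bigr)\leq C2^{j(p-\alpha)}z^{K\theta},
\]
provided $\eta$ is small and then $m$ is large. The sum over these $j$ is at most $C(\rho^{p-\alpha}+\rho^{-K\theta})$. The remaining values of $r$ contribute at most $C\be[r^p\bone_{\{r>\rho/2\}}]\leq C\rho^{p-\alpha}$. Thus the laws of $Y_n$ and $Z_n$ are at $\|\cdot\|_{(p)}$-distance at most $C(\Delta^{(\alpha-p)/K}+\Delta^\theta)$.

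Apply this to the step sizes $2^{-i}\Delta$ and sum over $i\geq0$. The laws converge weakly to $\nu Q_s$, so the proposition holds for $R=\rho$.

\emph{Step 3: changing the radius.} Two schemes with the same step and noise, and with radii $R$ and $R'$, agree unless the first reaches $\{|x|\geq R\wedge R'\}$. By \eqref{max} and the Cauchy--Schwarz inequality, their laws after one period differ in $\|\cdot\|_{(p)}$ by at most
\begin{equation}\label{radius}
C\be\Bigl[r^p\Bigl(1\wedge\frac r{R\wedge R'}\Bigr)^2\Bigr]\leq C(R\wedge R')^{p-\alpha}.
\end{equation}
Taking $R'=\rho$ completes the proof.
\end{proof}

\section{Error analysis}\label{sec:error}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{A} holds, and let $K$ be given by \eqref{K}. Let $p\in(0,\alpha)$ and $\theta<1/\alpha$. For all admissible $(\Delta,R)$ and all $s\in\br$,
\begin{equation}\label{main}
\|\hat\mu_s-\mu_s\|_{(p)}\leq C\mathcal E,\qquad \mathcal E:=R^{p-\alpha}+\Delta^{(\alpha-p)/K}+\Delta^\theta.
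\end{equation}
Moreover, for all $x\in\br^d$ and $n\geq0$,
\begin{equation}\label{main2}
\|\hat P_n^s(x,\cdot)-\mu_{s+n\Delta}\|_{(p)}\leq C\re^{-\gamma n\Delta}V(x)^p+C\mathcal E.
\end{equation}
For $p=1$, both bounds also hold in $\cw_1$.
\end{theorem}

\begin{proof}
Since $\hat\mu_s\hat Q_s=\hat\mu_s$ and $\hat\mu_sQ_s^i\to\mu_s$, we have
\[
\hat\mu_s-\mu_s=\sum_{i\geq0}(\hat\mu_s\hat Q_s-\hat\mu_sQ_s)Q_s^i.
\]
By \eqref{contr}, the norm of the sum is at most $C\|\hat\mu_s\hat Q_s-\hat\mu_sQ_s\|_{(p)}$. Lemma \ref{lem:erg} allows us to apply Proposition \ref{prop:period} with $\nu=\hat\mu_s$, which proves \eqref{main}. For \eqref{main2}, apply \eqref{contr} to $\delta_x-\hat\mu_s$ and use \eqref{main} at time $s+n\Delta$.
\end{proof}

\begin{corollary}\label{cor}
Suppose that Assumption \ref{A} holds and $R\asymp\Delta^{-1/(3q)}$. Assume either that $\kappa=0$ and $q\geq1$, or that $\kappa=q\geq2\alpha/(3\alpha-2)$. Then, for small $\Delta$,
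\[
\cw_1(\hat\mu_s,\mu_s)\leq\|\hat\mu_s-\mu_s\|_{(1)}\leq C\Delta^{(\alpha-1)/(3q)}.
\]
In every dimension, there is a fixed equation satisfying the hypotheses of \cite[Theorem 6.3]{LZ26} for which $\cw_1(\hat\mu_s,\mu_s)\geq c\Delta^{(\alpha-1)/(3q)}$ for all small $\Delta$.
\end{corollary}

\begin{proof}
In both cases $K\leq3q$ and $q\geq1$, so $(\alpha-1)/(3q)<1/\alpha$. The upper bound follows from Theorem \ref{thm:main}.

For the lower bound, write $x=(x_1,x')$, where $x'$ is absent if $d=1$. Take $\sigma=I$ and $b(x)=(-x_1,-x'-|x'|^qx')$. The first marginal of $\mu_s$ is a nondegenerate symmetric $\alpha$-stable law, whereas $\hat\mu_s$ is supported in $\{|x|\leq R\}$. The test function $(|x|-R)_+$ gives $\cw_1(\hat\mu_s,\mu_s)\geq cR^{1-\alpha}$.
\end{proof}

The same example gives $\|\hat\mu_s-\mu_s\|_{(p)}\geq cR^{p-\alpha}$ for all $p$ and $R$, so the first term of $\mathcal E$ is necessary. We next show that the other two exponents cannot be increased.

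\section{Lower bounds}\label{sec:lower}
In this section $\sigma=I$, $[u]_a=(u\wedge a)\vee(-a)$, and $r$ is a large deterministic parameter. Constants may depend on $\ve$, but not on $r$ or $\Delta$. It suffices to build each example in the smallest dimension, since further coordinates can be given the drift $-x_i$, and passing to marginals does not increase our distances.

We write $\omega$ for the oscillation of $L$ on the time interval under discussion. For an interval of length $T$, $\bp(\omega>y)\leq CTy^{-\alpha}$. We often use the following consequence of integration by parts. If $c(t)\leq0$, the noise contributes at most $2\omega$ to the solution of $\d u=c(t)u\,\d t+\d L$.

\subsection{A planar amplifier}
Let $\ve\in(0,1/20)$, $M=3/\ve$ and $a=r^{1-2\ve}$. Let $\chi:\br\to[0,1]$ equal $1$ on $[r^{1-\ve},r]$, vanish outside $I=[r^{1-\ve}/2,2r]$, and satisfy $|\chi'|\leq Cr^{\ve-1}$. For $x=(y,u)\in\br^2$, define
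\begin{equation}\label{amp}
b^\pm(t,x)=\bigl(-y,\ -Mu+\chi(y)(2M[u]_a\pm\beta(t,y))\bigr),
\end{equation}
where $0\leq\beta\leq a$ and $|\partial_y\beta|\leq C$ for $y\in I$. These drifts are $C$-Lipschitz in $x$. Since $a\leq2r^{-\ve}y$ on $I$, they satisfy $\langle x,b^\pm\rangle\leq-|x|^2/2$ for large $r$.

Take a Lipschitz function $\psi:\br\to[0,1]$ equal to $1$ on $[3,9]$ and supported in $[2,10]$. Put $f(x)=\psi(y/r^{1-\ve})[u]_a$. Then $f$ is $C$-Lipschitz, nondecreasing in $u$, and $|f|\leq ar^{-(1-\ve)p}V^p$.

\begin{lemma}\label{lem:amp}
Suppose that $b^\pm$ satisfy Assumption \ref{A} with constants independent of $r$. Suppose also that $\int_t^{t+1}\beta(s,y_s)\d s\geq cr^\ve$ for every $t$ and every path with $|y_s-\re^{t-s}y|\leq2r^{\ve/2}$ for some $y\in[r/3,2r/3]$. Then, for large $r$, the periodic measures satisfy
\[
\mu_0^+(f)-\mu_0^-(f)\geq car^{-\alpha(1+\ve)}.
\]
\end{lemma}

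\begin{proof}
Start both solutions from the origin at time $-j\tau$, with the same noise and $j$ large. They share the Ornstein--Uhlenbeck coordinate $y$, and $u^+\geq u^-$ by comparison. Hence $f(X_0^+)\geq f(X_0^-)$ almost surely.

Put $T=\log(r^{2\ve}/4)$, and consider the event that $y_{-T}\in[r^{1+\ve},2r^{1+\ve}]$, $|u^\pm_{-T}|\leq r^2$, and $\omega\leq r^{\ve/2}$ on $[-T,0]$. By the stable tails of $y$, Lemma \ref{lem:erg} and independence of increments, it has probability at least $cr^{-\alpha(1+\ve)}$. On this event $|y_t-\re^{-t-T}y_{-T}|\leq2\omega$.

Let $t_*=-T+\log(3r^\ve)$. Then $\chi(y_t)=0$ on $[-T,t_*-2]$ and $\chi(y_t)=1$ on $[t_*,0]$. Both intervals have length $\ve\log r-O(1)$. On the first one, $u^+$ is contracted by a factor $O(r^{-3})$ up to noise. Since $\beta\geq0$, it follows that $u^+_{t_*}\geq-C(1+\omega)$.

We have $-Mu+2M[u]_a\geq Mu$ for $u\leq a$. So, for $t\geq t_*+1$ and until $u^+$ reaches $a$,
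\[
u_t^+\geq\re^{M(t-t_*)}\bigl(c\re^{-M}r^\ve-C(1+\omega)\bigr)\geq\re^{M(t-t_*)}.
\]
Thus $u^+$ reaches $a$ before time $0$. Its drift is nonnegative on $[0,2a]$, so $u_0^+\geq a-\omega$. In the same way, $u_0^-\leq-a+\omega$. Finally $\psi(y_0/r^{1-\ve})=1$, so $f(X_0^+)-f(X_0^-)\geq a$ on our event. Let $j\to\infty$.
\end{proof}

\subsection{Optimality among methods on the time grid}

\begin{theorem}\label{thm:lower}
Let $d\geq3$, $p\in(0,\alpha)$, $q>0$, $\kappa\in[0,q]$ and $\ve_0>0$. There are $\Lambda$ and $\lambda$ with the following property. For every sufficiently small $\Delta=\tau/N$, there are drifts $b^\pm$ that satisfy Assumption \ref{A} with $\sigma=I$, coincide at all times in $\Delta\bz$, and have periodic measures with
\[
\|\mu_0^+-\mu_0^-\|_{(p)}\geq\Delta^{\min\{(\alpha-p)/K,\,1/\alpha\}+\ve_0}.
\]
For $p=1$ the same holds in $\cw_1$. Hence any approximation of $\mu_0$ that depends only on the coefficients at the times $\Delta\bz$ has at least half this error for one of the two drifts.
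\end{theorem}

\begin{proof}
\emph{Step 1: the exponent $1/\alpha$.} Take $b^\pm=-x\pm\Delta^{1/\alpha}\sin^2(\pi t/\Delta)e_1$. These drifts are $1/\alpha$-H\"older in time with constant $\pi$. The measures $\mu_0^\pm$ are translates of one stable law by $\pm me_1$, where $m\asymp\Delta^{1/\alpha}$. Their distance is at least $c\Delta^{1/\alpha}$ in both metrics.

\emph{Step 2: the exponent $(\alpha-p)/K$ for $\kappa=0$.} In \eqref{amp} take $\beta=r^\ve\sin^2(\pi t/\Delta)$, and define $r$ by $r^\ve/\Delta=r^{(1-\ve)(2q+1)}$. Then $|\partial_tb^\pm|\leq CV^{2q+1}$, so Lemma \ref{lem:amp} applies. It gives
\[
\cw_1(\mu_0^+,\mu_0^-)\geq cr^{1-\alpha-4\ve},\qquad \|\mu_0^+-\mu_0^-\|_{(p)}\geq cr^{p-\alpha-4\ve}.
\]
This suffices when $\ve$ is small.

\emph{Step 3: the construction for $\kappa>0$.} We build a drift that amplifies a small bias into many independent signs and adds them up. Let $0<\ve<(\kappa\wedge1)/10$, and put
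\begin{gather*}
r=\Delta^{-1/(K-3\ve)},\quad \ell=r^\kappa,\quad H=\Delta\lceil r^{\ve-\kappa}/\Delta\rceil\sim r^{\ve-\kappa},\quad n=\lfloor r^{\kappa-2\ve}\rfloor,\quad a=r^{1-4\ve},\\
\phi(t)=\sin^2(\pi t/H),\quad \beta(t)=\beta_0\sin^2(\pi t/\Delta),\quad \beta_0=\Delta r^{2q+1}=r^{3\ve-\kappa(1/\alpha-1/2)}.
\end{gather*}
Let $t_1=-3nH$ and $t_0=t_1-H$, so that $|t_0|\leq Cr^{-\ve}$. Write $x=(y,w)$ with $w=(u,z)\in\br^2$. Divide $[t_1,0]$ into $n$ cycles, each consisting of three phases of length $H$. In the three phases, let $F^\pm(t,w)$ be, respectively,
\[
(-\ell\phi u\pm\beta,\ 0),\qquad(\ell\phi[u]_a\pm\beta,\ 0),\qquad\Bigl(\pm\beta,\ \frac{\phi[u]_a}{H\sqrt n}\Bigr).
\]
Choose $C/r$-Lipschitz functions $\chi_0,\chi_1$ of $(|y|,|w|)$ with values in $[0,1]$, as follows. The function $\chi_0$ is $0$ for $|x|\leq r/2$ and $1$ for $|x|\geq r$. The function $\chi_1$ is $1$ on $O=\{r\leq|y|\leq3r,\ |w|\leq r\}$ and $0$ outside $\{r/2\leq|y|\leq4r,\ |w|\leq2r\}$. Define the $\tau$-periodic drifts
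\[
b^\pm(t,x)=-x+\begin{cases}
0,&-\tau\leq t\leq t_0,\\
-\ell\phi(t)\chi_0(x)(0,w),&t_0\leq t\leq t_1,\\
\chi_1(x)\bigl(-\langle w,F^\pm\rangle/y,\ F^\pm\bigr),&t_1\leq t\leq0.
\end{cases}
\]
The added term vanishes for $|x|\leq r/2$ and is $C\ell$-Lipschitz in $x$. Its time derivative is at most $CV^{2q+1}$. Moreover $\langle x,b^\pm\rangle\leq-|x|^2$, with equality on $[t_1,0]$. So Assumption \ref{A} holds with constants independent of $r$. The drifts agree on $\Delta\bz$, and the reflection $w\mapsto-w$ exchanges $\mu_0^+$ and $\mu_0^-$.

\emph{Step 4: the output of the cycles.} Consider $\d w=(-w+F^+)\d t+\d L^w$ on $[t_1,0]$, with $|w_{t_1}|\leq r^{1/2}$. We claim that, with probability $1-o(1)$ uniformly in $w_{t_1}$,
\begin{equation}\label{output}
\sup_t|w_t|\leq Cr^{1-\ve}\quad\text{and}\quad z_0\geq a.
\end{equation}
Suppose that the $j$th cycle starts at time $s$. Let $c(t)=-1-\ell\phi(t)$ in its first phase and $c(t)=-1+\ell\phi(t)$ in its second. Put
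\[
k(t)=\exp\int_t^{s+H}c,\qquad G_j=\int_s^{s+2H}k(t)(\beta(t)\d t+\d L_t^u),\qquad \eta_j=\operatorname{sign}G_j.
\]
We have $k\leq2$, and $k\geq\re^{-2}$ on $[s+H-1/\ell,s+H]$. Also $\Delta\ell\to0$. So the $G_j$ are independent shifted symmetric stable variables, with shift in $[c\beta_0/\ell,C\beta_0H]$ and scale in $[c\ell^{-1/\alpha},CH^{1/\alpha}]$. The standard stable density is bounded, and it is positive near zero. Hence
\[
cr^\ve\leq\sqrt n\,\be\eta_j\leq Cr^{3\ve},\qquad \bp(|G_j|\leq r^{-2\kappa})\leq Cr^{-\kappa}.
\]
By a union bound and Kolmogorov's maximal inequality, the following hold with probability $1-o(1)$: $\omega\leq r^{1/2}$, all $|G_j|>r^{-2\kappa}$, and
\begin{equation}\label{kolm}
\max_{i\leq n}\Bigl|\sum_{j\leq i}c_j(\eta_j-\be\eta_j)\Bigr|\leq r^{\ve/2}\sqrt n.
\end{equation}
Here $c_j\in[1/4,1/2]$ is the integral of $H^{-1}\re^t\phi(t)$ over the third phase of cycle $j$. We work on this event.

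Assume inductively that $|u_s|\leq2ar^\ve$. The equation for $u$ is linear in the first phase, and in the second phase until $|u|$ reaches $a$. For $t\in[s+H,s+2H]$, the solution of the linear equation equals
\[
k(t)^{-1}(G_j+k(s)u_s)+O(r^{1/2}).
\]
This follows by integration by parts, since $k$ has supremum and variation at most $Ck(t)$ on $[t,s+2H]$. Now $k(s)$ and $k(s+3H/2)$ are at most $2\re^{-r^\ve/4}$, and $|G_j|\leq Cr^{1/2}$. Therefore $|u_{s+H}|\leq Cr^{1/2}$, and $\eta_ju$ reaches $a$ before time $s+3H/2$ without first reaching $-a$.

In the last two phases, $|u|\leq Cr^{1/2}+a\ell H\leq2ar^\ve$, which closes the induction. The terms $-u\,\d t+\beta\,\d t+\d L^u$ therefore contribute only $o(a)$ on any subinterval of these phases. So $\eta_ju$ stays above $a/2$ after reaching $a$, and gains at least $a\ell H/8-o(a)$ on $[s+3H/2,s+2H]$. Thus $[u]_a=\eta_ja$ throughout the third phase. If $i$ cycles are complete at time $t$, we conclude that
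\[
\re^tz_t=\frac a{\sqrt n}\sum_{j\leq i}c_j\eta_j+O\bigl(r^{1/2}+a/\sqrt n\bigr).
\]
Together with \eqref{kolm}, this proves \eqref{output}.

\emph{Step 5: the periodic measure.} Let $X$ solve the equation with drift $b^+$, with $X_t$ distributed according to $\mu_t^+$. We need three estimates.

First, on $[t_0,t_1]$ both $y$ and $w$ solve linear equations with nonpositive coefficients. So $|X_{t_1}|\leq|X_t|+4\omega$ on this interval. If $|X_{t_1}|\geq3r/2$ and $\omega\leq r/8$, then $\chi_0(X_t)=1$ throughout, and $|w_{t_1}|\leq\re^{-\ell H/2}|X_{t_0}|+2\omega$. By the tail bound of Lemma \ref{lem:erg},
\begin{equation}\label{reset}
\begin{split}
\bp(|X_{t_1}|\geq3r/2,\ |w_{t_1}|>r^{1/2})&\leq\bp(\omega>r/8)+\bp(|X_{t_0}|>r^2)\\
&\quad+\bp(|X_{t_0}|\geq r)\bp(\omega>r^{1/2}/4)=o(r^{-\alpha}).
\end{split}
\end{equation}

Second, $y$ is an Ornstein--Uhlenbeck process on $[-\tau,t_1]$, and $|y_{-\tau}|\leq r/100$ with probability at least $1/2$. Hence
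\begin{equation}\label{mass}
\bp\bigl(\bigl||y_{t_1}|-2r\bigr|\leq r/20\bigr)\geq cr^{-\alpha}.
\end{equation}

Third, let $\psi_1$ be smooth with $\psi_1'$ supported in $[1,3]$, and apply It\^o's formula to $\psi_1(\re^{t-t_1}|X_t|/r)$ on $[t_1,0]$. The first-order terms cancel because $\langle x,b^+\rangle=-|x|^2$, and the nonlocal term is $O(r^{-\alpha})$. So the expectation changes by $O(r^{-\alpha-\ve})$ up to any stopping time, uniformly in $X_{t_1}$. Suitable choices of $\psi_1$ give two consequences, each with conditional probability $1-o(r^{-\alpha})$:
\begin{itemize}
\item if $|X_{t_1}|/r\notin[3/2,5/2]$, then $|X_0|/r\notin[7/4,9/4]$;
\item if $|X_{t_1}|/r\in[3/2,5/2]$, then $\sup_{t_1\leq t\leq0}\bigl||X_t|-|X_{t_1}|\bigr|\leq r/100$.
\end{itemize}
In the second case, suppose also that $|w_{t_1}|\leq r^{1/2}$. Up to and including the exit time of $X$ from $O$, the component $w$ agrees with the process of Step 4. The radial bound and \eqref{output} keep $X$ in the interior of $O$. So, with conditional probability $1-o(1)$, no exit occurs and $z_0\geq a$.

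Let $f_1(x)=\psi_2(|x|/r)[z]_a$, where $\psi_2:\br\to[0,1]$ is Lipschitz, equals $1$ on $[15/8,17/8]$ and vanishes outside $[7/4,9/4]$. Combining the preceding paragraph with \eqref{reset}, \eqref{mass} and $\bp(|X_{t_1}|\geq3r/2)\leq Cr^{-\alpha}$, we get
\[
\mu_0^+(f_1)\geq a\bigl(cr^{-\alpha}-o(r^{-\alpha})\bigr).
\]
By reflection, $\mu_0^-(f_1)=-\mu_0^+(f_1)$. The function $f_1$ is $C$-Lipschitz and $|f_1|\leq ar^{-p}V^p$. Therefore
\[
\cw_1(\mu_0^+,\mu_0^-)\geq cr^{1-\alpha-4\ve},\qquad \|\mu_0^+-\mu_0^-\|_{(p)}\geq cr^{p-\alpha}.
\]
Since $r=\Delta^{-1/(K-3\ve)}$ and $\ve$ is arbitrarily small, the proof is complete.
\end{proof}

\subsection{An autonomous example}
The drifts in Steps 2--5 oscillate in time more strongly than \cite{LZ26} allows. The next example satisfies the hypotheses of that paper for every $q>0$.

\begin{proposition}\label{prop:auto}
Let $d\geq2$ and $\ve_0>0$. There is a constant $C$ such that, for every sufficiently small $\Delta=\tau/N$, some time-independent $C$-Lipschitz drift with $\langle x,b(x)\rangle\leq-|x|^2/2$ satisfies
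\[
\cw_1(\hat\mu_0,\mu_0)\geq\Delta^{\alpha-1+\ve_0}-CR^{1-\alpha}\qquad\text{for all }R\in[1,\infty].
\]
\end{proposition}

\begin{proof}
For a globally Lipschitz drift, \eqref{drift} holds for all $y$ when $\Delta$ is small. Hence Section \ref{sec:pm} and \eqref{radius} apply to all $R\leq\infty$. The telescoping argument of Theorem \ref{thm:main} shows that the discrete measures for the radii $R$ and $\infty$ are at distance at most $CR^{1-\alpha}$. So we may take $R=\infty$.

Define $r$ by $\Delta=r^{12\ve-1}$. Put $h=r^{-5\ve}$, $\Delta'=-\log(1-\Delta)$ and $\vartheta(y)=\operatorname{dist}((\log y)/\Delta',\bz)$. In \eqref{amp}, take
\[
\beta(y)=r^\ve h^{-1}(1-\vartheta(y)/h)_+.
\]
Then $\beta\leq a$ and $|\beta'|\leq C$ on $I$. For $y\geq r^{1-\ve}/8$, a displacement of size $O(r^{\ve/2})$ changes $\vartheta$ by $o(h)$. Along the paths in Lemma \ref{lem:amp}, the phase $(\log y_s)/\Delta'$ thus moves uniformly up to an error $o(h)$. So $\int_t^{t+1}\beta(y_s)\d s\geq cr^\ve$, and the lemma applies. It remains to prove
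\begin{equation}\label{alias}
\hat\mu_0^+(f)-\hat\mu_0^-(f)=o\bigl(ar^{-\alpha(1+\ve)}\bigr),
\end{equation}
since then one of the two drifts has error at least $cr^{1-\alpha-4\ve}$.

Run both schemes with the same noise, starting from the origin in the distant past. Their common coordinate satisfies $y_{k+1}=(1-\Delta)y_k+(\text{increment of }L^y)$, and its density is at most $C|y|^{-1-\alpha}$. The difference $D_k=u_k^+-u_k^-$ lies in $[0,Ca]$. It is multiplied by $1-M\Delta$ when $y_k\notin I$, and by at most $1+M\Delta$ when $\chi(y_k)\beta(y_k)=0$.

Multiplication by $1-\Delta$ preserves $\vartheta$. Suppose that $y_k\in I$ and $\vartheta(y_k)\leq h$. Then, at any given grid time within one further time unit, $y$ belongs to $\{y\geq r^{1-\ve}/8,\ \vartheta(y)\leq2h\}$ with conditional probability at least $1/2$. By the density bound, this set has probability at most $Chr^{-\alpha(1-\ve)}$. The Markov property at the first such $k$ shows that $\chi\beta$ is nonzero at some step of a given unit time interval with probability at most $Chr^{-\alpha(1-\ve)}$. In the same way, $I$ is visited in that interval with probability at most $Cr^{-\alpha(1-\ve)}$.

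Let $T=\log r$. If $y$ avoids $I$ during $[-3T,-T]$, and $\chi\beta$ vanishes at all steps in $[-T,0]$, then $D_0\leq Car^{-M}$. After a visit to $I$ before time $-T$, the conditional probability that $y_0\geq2r^{1-\ve}$ is at most $Cr^{-\alpha(1-\ve)}$. So the left side of \eqref{alias} is nonnegative and at most
\[
Ca\bigl(r^{-M}+Thr^{-\alpha(1-\ve)}+Tr^{-2\alpha(1-\ve)}\bigr).
\]
Since $2\alpha<5$, this proves \eqref{alias}.
\end{proof}

\begin{remark}\label{rem:open}
Let $q<1/3$ and $\alpha<(1+\sqrt5)/2$. Proposition \ref{prop:auto} shows that Corollary \ref{cor} does not extend to this range with the exponent $\min\{(\alpha-1)/(3q),1/\alpha\}$ and a uniform constant, even under the hypotheses of \cite{LZ26}. For $q<1$, Theorem \ref{thm:main} gives their scheme every order below $\min\{(\alpha-1)/(2q+1),1/\alpha\}$. This is not directly comparable with \eqref{LZrate}, since $\zeta$ depends on the coefficients. By Theorem \ref{thm:lower}, it is optimal under Assumption \ref{A} when $d\geq3$.

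We have not determined whether $K$ is optimal under the stronger time regularity of \cite{LZ26}, nor whether $\theta=1/\alpha$ is allowed in Theorem \ref{thm:main}. The drifts of this section depend on $\Delta$, although their structural constants do not. Theorem \ref{thm:lower} does not cover methods with random or adaptive evaluation times.
\end{remark}

\end{document}
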